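\documentclass[12pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

\title{\Large Admissible groups over function fields of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Let $k$ be an algebraically closed field and let $G$ be a finite supersolvable group of order invertible in $k$. We show that $G$ is the Galois group of a maximal subfield of a central division algebra over $k(x,y)$ if and only if its Sylow subgroups are abelian of rank at most two. This solves Schacher's admissibility problem over $k(x,y)$ for these groups, and the proof covers a wider class of solvable groups. In contrast, every finite group is admissible over the function field of some complex surface.
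\end{abstract}

\paragraph{1. Introduction.} Let $K$ be a field. A finite group $G$ is \textit{admissible} over $K$ if some Galois extension of $K$ with group $G$ is a maximal subfield of a central division algebra over $K$. Schacher \cite{Sch} posed the problem of determining the admissible groups. Over $\mathbb Q$ he showed that their Sylow subgroups are metacyclic, and Sonn \cite{So} proved the converse for solvable groups.

Harbater, Hartmann and Krashen \cite{HHK} took up the problem for two-dimensional fields of geometric origin. Let $K$ be the function field of a curve over $k((t))$, with $k$ algebraically closed and $|G|$ invertible in $k$. They proved that $G$ is admissible over $K$ if and only if
\begin{equation}\tag{S}\label{S}
\textit{every Sylow subgroup of $G$ is abelian of rank at most two.}
\end{equation}
Their argument runs as follows. Over $K$, period equals index and the period of a Brauer class is read off from its residues. So each Sylow subgroup of an admissible group is a decomposition group of a discrete valuation with cyclic residue extension, which gives (\ref{S}). Conversely, one writes down a symbol algebra for each Sylow subgroup and patches these algebras together. Neftin and Paran \cite{NP} obtained the corresponding result for two-dimensional complete local domains.

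The first half of this argument also applies to $k(x,y)$, by de Jong's theorem \cite{dJ}, and condition (\ref{S}) is necessary there \cite[3.8]{HHK}. The second half does not, since there is no completeness to patch with. We prove that (\ref{S}) is nevertheless sufficient over $k(x,y)$ for all supersolvable groups, and for some further solvable groups (theorem \ref{main} and corollary \ref{class}). We know of no earlier converse over $k(x,y)$ in this generality. We do not prove sufficiency for all groups; the remaining cases are listed in remark \ref{open}. We also show that over general surfaces there is no restriction on $G$ at all (theorem \ref{all}).

The difficulty is already visible for $G=S_3\times\mathbb Z/3$. The evident class of order $9$ split by a $(\mathbb Z/3)^2$-extension is a symbol, but a transposition acts on $(\mathbb Z/3)^2$ with determinant $-1$, so the corestriction of this symbol has order at most $3$. We get around this by choosing the two Kummer generators one after the other, the second being built from a norm from a large auxiliary field (lemma \ref{diag}). The use of corestrictions of cyclic algebras to construct crossed products over function fields is due to Fein, Saltman and Schacher \cite{FSS}. The averaging of Kummer generators that we use for semidirect products is classical (cf. \cite{Sa1}).

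\paragraph{2. Statement of the main results.}
Throughout, $k$ is an algebraically closed field and $K$ is a finitely generated extension of $k$ of transcendence degree $d\geq 2$. Valuations are trivial on $k$. We fix a compatible system of roots of unity in $k$. For $n$ invertible in $k$, a field $F\supset k$ and $a,b\in F^*$, we write $(a,b)_n\in \Br F$ for the symbol of degree $n$. It is bimultiplicative and alternating, and $n\,(a,b)_{mn}=(a,b)_m$. For a finite separable extension $F'/F$ we have the projection formula
$$\Cor_{F'/F}(z,b)_n=(N_{F'/F}(z),b)_n,\qquad z\in F'^*,\ b\in F^*.$$
For these facts and for the properties of residues we refer to \cite{GS}. We write $\Br(L/K)$ for the kernel of $\Br K\to\Br L$.

A chief factor of a solvable group satisfying (\ref{S}) is a vector space of dimension one or two over a prime field.

\begin{theo}\label{main}
Let $G$ be a finite solvable group of order invertible in $k$ which satisfies \textup{(\ref{S})}. Assume that $G$ acts with determinant $1$ on each of its chief factors of dimension two. Then there exist a Galois extension $L/K$ with group $G$ and a class of order $|G|$ in $\Br(L/K)$. In particular, $G$ is admissible over $K$.
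\end{theo}

The assumption on determinants is empty if $G$ is supersolvable. It also holds if the Sylow subgroups of odd order are cyclic, since $\mathbb F_2^*=1$.

\begin{cor}\label{class}
Let $K=k(x,y)$ or, more generally, let $K=k(C)(y)$ for an integral $k$-curve $C$. A finite supersolvable group of order invertible in $k$ is admissible over $K$ if and only if it satisfies \textup{(\ref{S})}.
\end{cor}

\begin{theo}\label{all}
Every finite group is admissible over the function field of some smooth projective complex surface.
\end{theo}

The proof of theorem \ref{main} rests on four lemmas.

\paragraph{3. Choice of a divisor.}
The following consequence of Bertini's theorem plays the part of the Chebotarev density theorem.

\begin{lem}\label{div}
Let $K\subset E\subset N$ be finite separable field extensions and let $b\in E^*$. There is a discrete valuation $v$ of $K$, unramified in $N$, and an extension $v_1$ of $v$ to $E$ such that:
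\begin{enumerate}
\item $v$ and $v_1$ have the same residue field, which is finitely generated of transcendence degree $d-1$ over $k$;
\item $v_1$ has only one extension to $N$;
\item $b$ is a unit for every extension of $v$ to $E$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose finite \'etale morphisms $X''\to X'\to X$ of smooth integral affine $k$-varieties with function fields $N$, $E$ and $K$, such that $b$ is a unit on $X'$. Embed $X'$ in an affine space and let $H$ be a general hyperplane section of $X'$. Since $d\geq 2$, both $H$ and its preimage in $X''$ are irreducible of dimension $d-1$, by Bertini's theorem \cite[6.3]{J}.

The pairs of distinct points of $X'$ with the same image in $X$ form a variety of dimension at most $d$, and containing such a pair imposes two conditions on a hyperplane. So the pairs contained in $H$ form a variety of dimension at most $d-2$. The unramified morphism $H\to X$ is therefore generically injective, hence birational onto its image. We take for $v_1$ the valuation of $H$ and for $v$ its restriction to $K$.
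\end{proof}

If $E/K$ is Galois, the first property says that $v$ splits completely in $E$.

\paragraph{4. Normal Sylow subgroups.}
The next statement is a variant of the classical results on Sylow towers in groups of small rank. We include a proof.

\begin{lem}\label{grp}
Let $G\neq 1$ be a finite solvable group satisfying \textup{(\ref{S})}. Then $G=P\rtimes Q$, where $P\neq 1$ is a Sylow $\ell$-subgroup for some prime $\ell$, and one of the following holds:
\begin{enumerate}
\item[\textup{(a)}] $P=I\times J$, where $I$ and $J$ are cyclic and stable under $Q$, and $J$ may be trivial;
\item[\textup{(b)}] $P\simeq(\mathbb Z/n)^2$ and $P/\ell P$ is a chief factor of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
The Fitting subgroup $F$ of $G$ is abelian by (\ref{S}). As $G$ is solvable, $F$ is its own centralizer. Let $F_r$ be the $r$-primary part of $F$ and let $G_r$ be the image of $G$ in $\Aut(F_r)$. Then $G/F$ embeds in $\prod_r G_r$. A Sylow $r$-subgroup of $G$ centralizes $F_r$, so $G_r$ has order prime to $r$. Hence $G_r$ acts faithfully on $F_r/rF_r$, and its order divides $(r-1)(r^2-1)$.

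Let $s$ be the largest prime dividing $|F|$. If $s$ divides no $|G_r|$, then $F_s$ is a normal Sylow subgroup. Otherwise $s$ divides $r^2-1$ for a prime $r<s$, so $s=3$ and $r=2$. In that case $F=F_2\times F_3$, the group $G_2$ has order $3$, and $G_3$ is a $2$-group. Let $T$ be a Sylow $2$-subgroup of $G$. It lies in the kernel of $G\to G_2$, so by the Frattini argument it is normalized by a $3$-element $g$ acting nontrivially on $F_2$. We have $T=C_T(g)\times[T,g]$. The group $[T,g]$ has a nontrivial automorphism of odd order, so it is not cyclic. Since $T$ has rank at most two, $T=[T,g]$. Now $g$ has trivial image in $G_3$, hence so does $T$. Thus $T$ centralizes $F$, and $T=F_2$ is normal.

In all cases $G$ has a normal Sylow $\ell$-subgroup $P\neq1$. It has a complement $Q$ by the Schur--Zassenhaus theorem. If $P$ is cyclic, (a) holds. Suppose that $P$ has rank two.

If $P/\ell P$ is irreducible, the two invariants of $P$ are equal, for otherwise the elements of nonmaximal order would map onto a stable line. This is case (b). If $P/\ell P$ is reducible, it is a sum of two lines by Maschke's theorem. Let $\lambda,\mu:Q\to\mathbb Z_\ell^*$ be the Teichm\"uller lifts of their characters. Using the corresponding idempotents of $\mathbb Z_\ell[Q]$, we find two generators of $P$ on which $Q$ acts by $\lambda$ and $\mu$. If $\lambda\neq\mu$, they generate subgroups with trivial intersection. If $\lambda=\mu$, every subgroup of $P$ is stable. Either way (a) holds.
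\end{proof}

\paragraph{5. Adding a Sylow subgroup.}
In this section $K'/K$ is a finite Galois extension with group $Q$, the prime $\ell$ is invertible in $k$ and does not divide $|Q|$, and $P\neq 1$ is a finite abelian $\ell$-group with an action of $Q$. We look for a pair $(L,\alpha)$ such that
\begin{equation}\tag{$*$}\label{goal}
\begin{gathered}
L\supset K' \text{ is Galois over } K \text{ with group } P\rtimes Q,\\
\text{and }\alpha\in\Br(L/K)\text{ has order }|P|.
\end{gathered}
\end{equation}
Two observations will be used in both cases. First, if $L\supset K'$ is Galois over $K$ and $\Gal(L/K')\simeq P$ as a $Q$-module, then $\Gal(L/K)\simeq P\rtimes Q$, by the Schur--Zassenhaus theorem. Second, restriction to $K'$ is injective on the $\ell$-primary part of $\Br K$. So if a finite extension $L/K'$ splits a class of order $|P|$ in $\Br K$, then $|P|$ divides $[L:K']$.

\begin{lem}\label{diag}
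Assume that $P=I\times J$ with $I$ and $J$ cyclic and stable under $Q$. Then there is a pair $(L,\alpha)$ satisfying \textup{(\ref{goal})}.
\end{lem}

\begin{proof}
Put $m=|I|$ and $n=|J|$. For $\sigma\in Q$, choose integers $\lambda(\sigma)$ and $\mu(\sigma)$, prime to $\ell$, by which $\sigma$ acts on $I$ and on $J$, with $\lambda(1)=\mu(1)=1$. For $c\in K'^*$ we set
$$c^{[\lambda]}=\prod_{\sigma\in Q}\sigma(c)^{\lambda(\sigma)},\qquad c^{[\mu]}=\prod_{\sigma\in Q}\sigma(c)^{\mu(\sigma)}.$$
An element $\tau\in Q$ raises the class of $c^{[\lambda]}$ in $K'^*/K'^{*m}$ to the power $\lambda(\tau^{-1})$. By Kummer theory, the field obtained from $K'$ by adjoining an $m^{\mathrm{th}}$ root of $c^{[\lambda]}$ is Galois over $K$. If it has degree $m$ over $K'$, its group over $K'$ is the $Q$-module $I$. The same holds for $c^{[\mu]}$, $n$ and $J$.

\smallskip
\textit{Step 1: the first generator.} By lemma \ref{div}, there is a discrete valuation $u$ of $K'$ whose conjugates under $Q$ are pairwise distinct. By weak approximation, choose $b_0\in K'^*$ with $u(b_0)=1$ and $u(\sigma b_0)=0$ for $\sigma\neq1$. Put $b=b_0^{[\mu]}$, so that $u(b)=1$. Let $K^h$ be a henselization of $K'$ at $u$, let $\beta$ be an $n^{\mathrm{th}}$ root of $b$ in an algebraic closure of $K^h$, and put $M=K'(\beta)$.

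By Eisenstein's criterion, $M$ has degree $n$ over $K'$ and is linearly disjoint from $K^h$ over $K'$. Moreover, $b$ is not an $\ell^{\mathrm{th}}$ power in $K^h$. The extension $M/K$ is Galois, and we choose a lift $\tilde\sigma\in\Gal(M/K)$ of each $\sigma\in Q$.

\smallskip
\textit{Step 2: the auxiliary field.} Let $u_M$ be the valuation of $M$ induced by the henselian field $K^h(\beta)$. The valuations $u_M\circ\tilde\sigma^{-1}$ are pairwise inequivalent, since their restrictions to $K'$ are. Choose integers $\lambda'(\sigma)$ with $\lambda(\sigma)\lambda'(\sigma)\equiv1 \bmod m$. By weak approximation, there is $w\in M^*$ such that
$$\tilde\sigma^{-1}(w)/\beta^{\lambda'(\sigma)}$$
is a unit with residue $1$ at $u_M$ for every $\sigma\in Q$. By Hensel's lemma these units are $m^{\mathrm{th}}$ powers in $K^h(\beta)$. Hence so are the elements
$$g_\sigma=\tilde\sigma^{-1}(w)^{\lambda(\sigma)}/\beta\in M^*.$$
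We fix a finite extension $E$ of $K'$, contained in $K^h$, such that all the $g_\sigma$ are $m^{\mathrm{th}}$ powers in $E(\beta)$. Note that $E/K$ is separable and that $E\otimes_{K'}M=E(\beta)$.

\smallskip
\textit{Step 3: the Brauer class.} Since $E\subset K^h$, the field $N=E(b^{1/\ell})$ has degree $\ell$ over $E$. Let $v$ and $v_1$ be given by lemma \ref{div} for $K\subset E\subset N$ and $b$, and let $\kappa$ be their residue field. As $v_1$ has only one extension to $N$, the residue $\bar b\in\kappa^*$ of $b$ at $v_1$ is not an $\ell^{\mathrm{th}}$ power. Every root of unity in $\kappa$ is an $\ell^{\mathrm{th}}$ power, so $\bar b$ has order $mn$ in $\kappa^*/\kappa^{*mn}$.

Choose $z\in E^*$ with valuation $1$ at $v_1$ and valuation $0$ at the other extensions of $v$. We define
$$\alpha=\Cor_{E/K}(z,b)_{mn},\qquad c=N_{E/K'}(z),\qquad a=c^{[\lambda]}.$$
The residue of $\alpha$ at $v$ is the sum of the corestrictions of the residues of $(z,b)_{mn}$ at the extensions of $v$ to $E$. At the extensions other than $v_1$, both $z$ and $b$ are units and the residue vanishes. So the residue of $\alpha$ is the class of $\bar b^{\pm1}$, and $\alpha$ has order exactly $mn$.

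\smallskip
\textit{Step 4: the splitting field.} We claim that
\begin{equation}\label{key}
\alpha_M=(a,w)_m\quad\text{in }\Br M.
\end{equation}
By the projection formula, $\alpha=\Cor_{K'/K}(c,b)_{mn}$, so $\alpha_{K'}=\sum_\sigma(\sigma c,\sigma b)_{mn}$. Since $\sigma b=(\tilde\sigma\beta)^n$, we get
\begin{equation}\label{sum}
\alpha_M=\sum_{\sigma\in Q}(\sigma c,\tilde\sigma\beta)_m .
\end{equation}
On the other hand $c=N_{E(\beta)/M}(z)$, and $g_\sigma$ is an $m^{\mathrm{th}}$ power in $E(\beta)$. Therefore
$$(c,g_\sigma)_m=\Cor_{E(\beta)/M}(z,g_\sigma)_m=0,$$
that is, $(c,\beta)_m=\lambda(\sigma)\,(c,\tilde\sigma^{-1}w)_m$. Applying the automorphism $\tilde\sigma$ of $M$, we find
$$(\sigma c,\tilde\sigma\beta)_m=\bigl(\sigma(c)^{\lambda(\sigma)},w\bigr)_m .$$
Substituting this in (\ref{sum}) proves (\ref{key}).

It follows that $\alpha$ is split by $L=K'(a^{1/m},b^{1/n})$, which is Galois over $K$. As $\alpha$ has order $mn$, the degree $[L:K']$ is divisible by $mn$, hence equal to $mn$. So $\Gal(L/K')\simeq I\times J$ as a $Q$-module, and (\ref{goal}) holds.
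\end{proof}

\begin{lem}\label{unimod}
Assume that $P\simeq(\mathbb Z/n)^2$ and that $Q$ acts on $P/\ell P$ with determinant $1$. Then there is a pair $(L,\alpha)$ satisfying \textup{(\ref{goal})}.
\end{lem}

\begin{proof}
By lemma \ref{div}, there is a discrete valuation $u$ of $K'$ with pairwise distinct conjugates, whose residue field $\kappa$ is finitely generated of positive transcendence degree over $k$. In particular $\kappa^*\neq\kappa^{*\ell}$. By weak approximation, choose a uniformizer $a_0$ at $u$ and a unit $b_0$ whose residue is not an $\ell^{\mathrm{th}}$ power, such that $\sigma a_0$ and $\sigma b_0$ are units with residue $1$ at $u$ for all $\sigma\neq1$.

Let $e_1,e_2$ be a basis of $P^\vee=\Hom(P,\mu_n)$ and let $\varphi_0:P^\vee\to K'^*/K'^{*n}$ send $e_1$ to $a_0$ and $e_2$ to $b_0$. The homomorphism
$$\varphi(e)=\prod_{\sigma\in Q}\sigma\bigl(\varphi_0(\sigma^{-1}e)\bigr)$$
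is $Q$-equivariant. Let $a,b\in K'^*$ represent $\varphi(e_1)$ and $\varphi(e_2)$. In the completion at $u$ they agree with $a_0$ and $b_0$ up to $n^{\mathrm{th}}$ powers. So $(a,b)_\ell$ has a nonzero residue at $u$.

The field $L=K'(a^{1/n},b^{1/n})$ is Galois over $K$. It splits $(a,b)_{n^2}$ and all its conjugates, hence it splits $\alpha=\Cor_{K'/K}(a,b)_{n^2}$. Since the symbol is alternating and the determinant is $1$, the class $(a,b)_\ell$ is fixed by $Q$. Thus
$$(n^2/\ell)\,\alpha_{K'}=\sum_{\sigma\in Q}(\sigma a,\sigma b)_\ell=|Q|\,(a,b)_\ell\neq0,$$
and $\alpha$ has order $n^2$. It follows that $[L:K']=n^2$. So $\varphi$ is injective, and Kummer theory identifies $\Gal(L/K')$ with $\Hom(P^\vee,\mu_n)=P$ as a $Q$-module.
\end{proof}

\paragraph{6. Proof of theorem \ref{main} and corollary \ref{class}.}
We argue by induction on $|G|$, the case $G=1$ being trivial. Write $G=P\rtimes Q$ as in lemma \ref{grp}. The quotient $Q\simeq G/P$ satisfies the hypotheses of the theorem. So there are a Galois extension $K'/K$ with group $Q$ and a class $\alpha'\in\Br(K'/K)$ of order $|Q|$.

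In case (a) we apply lemma \ref{diag}. In case (b) the determinant of $Q$ on $P/\ell P$ is $1$ by assumption, and we apply lemma \ref{unimod}. We obtain a Galois extension $L\supset K'$ of $K$ with group $G$ and a class $\alpha\in\Br(L/K)$ of order $|P|$. The class $\alpha+\alpha'\in\Br(L/K)$ has order $|G|$. It is represented by a crossed product of degree $|G|$ containing $L$. The index of this algebra is a multiple of its period $|G|$, so it is a division algebra, and $L$ is a maximal subfield. This proves the theorem.

The sufficiency of (\ref{S}) in the corollary is a special case. For the necessity we use \cite[3.4]{HHK}, which in our setting reads as follows. Assume that no nonzero class in $\Br K$ of order invertible in $k$ is unramified at all discrete valuations. Let $\ell$ be a prime invertible in $k$ such that period equals index for $\ell$-primary classes over $K$. Then the Sylow $\ell$-subgroups of any admissible group are abelian of rank at most two. For $K=k(C)(y)$, an unramified class of order invertible in $k$ comes from $\Br k(C)$, which is zero by Tsen's theorem. The equality of period and index is de Jong's theorem \cite{dJ}.\qed

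\paragraph{7. Proof of theorem \ref{all}.}
We restrict a generic crossed product (cf. \cite{Sa2}) to a very general surface. Let $n=|G|$. Choose an exact sequence of $G$-lattices
$$0\to\Lambda_0\to\mathbb Z[G]^r\to\mathbb Z[G]\to\mathbb Z\to0$$
and put $\Lambda=\Lambda_0\oplus\mathbb Z[G]^3$. Then $G$ acts faithfully on $\Lambda$, and $H^2(G,\Lambda)\simeq\mathbb Z/n$. Let $L_0$ be the field of fractions of the group algebra $\mathbb C[\Lambda]$ and let $K_0=L_0^G$. The ring $\mathbb C[\Lambda]$ is factorial with unit group $\mathbb C^*\times\Lambda$. So $L_0^*/(\mathbb C^*\times\Lambda)$ is a permutation module, and its $H^1$ vanishes. Hence $H^2(G,\Lambda)$ injects into $H^2(G,L_0^*)=\Br(L_0/K_0)$, and we get a class $\alpha\in\Br(L_0/K_0)$ of order $n$.

Let $X$ be a smooth projective model of $K_0$; it has dimension at least three. Choose a dense open $U\subset X$ such that $L_0/K_0$ extends to a $G$-torsor $V\to U$ and $\alpha$ extends to a class in $\Br U$ that vanishes on $V$. Let $S\subset X$ be a surface which is a very general complete intersection of sufficiently ample divisors. By Bertini's theorem, $S$ is smooth and connected, and the restriction of $V$ to $S\cap U$ is connected. It defines a Galois extension of $\mathbb C(S)$ with group $G$ which splits the restriction of $\alpha$. As in section 6, it is enough to show that this restriction has order $n$. So let $\ell$ be a prime dividing $n$. We check that $\gamma=(n/\ell)\alpha$ remains nonzero over $\mathbb C(S)$.

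Suppose first that $\gamma$ has a nonzero residue along a divisor $D\subset X\setminus U$. Over a dense smooth open $D^\circ\subset D$, disjoint from the other components of $X\setminus U$, this residue defines a connected \'etale cover of degree $\ell$. By Bertini's theorem, $S$ meets $D^\circ$ transversally in an irreducible curve over which the cover stays connected. So the restriction of $\gamma$ has a nonzero residue along this curve.

Otherwise $\gamma\in\Br X$, by purity. The map $H^2(X,\mu_\ell)\to H^2(S,\mu_\ell)$ is injective by the Lefschetz hyperplane theorem. The map $\Pic X\to\Pic S$ is bijective. This follows from the Grothendieck--Lefschetz theorem down to dimension three, and then from the Noether--Lefschetz theorem: a very general sufficiently ample surface in a smooth projective complex threefold has the same Picard group as the threefold (see \cite{RS}). By the Kummer sequence, $\Br X\to\Br S$ is injective on $\ell$-torsion. Since $\Br S$ embeds in $\Br\mathbb C(S)$, we are done.\qed

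\begin{rem}
The algebras of theorem \ref{main} have period equal to their degree. For division algebras with this property, condition (\ref{S}) is necessary over $k(x_1,\ldots,x_d)$ for every $d$, by \cite[3.6]{HHK}. So, for every $d\geq2$, a supersolvable group $G$ of order invertible in $k$ is the group of a crossed product of period $|G|$ over $k(x_1,\ldots,x_d)$ if and only if it satisfies (\ref{S}).
\end{rem}

\begin{rem}\label{open}
Among the groups satisfying (\ref{S}), theorem \ref{main} leaves out the nonsolvable ones, and the solvable ones which act with nontrivial determinant on a chief factor of dimension two. The smallest solvable group left out is $\mathbb F_9\rtimes\mathbb F_9^*$, of order $72$. For such a chief factor there is no stable line, so the two Kummer generators cannot be chosen one after the other as in lemma \ref{diag}. We do not know whether (\ref{S}) is sufficient over $k(x,y)$ for all these groups.
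\end{rem}

\end{document}
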